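\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{The}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[The]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\am}{\mathfrak{a}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cro}{\mathrm{cr}}
\newcommand{\op}{\mathrel{\mathtt{op}}}
\newcommand{\Di}{\Delta_{\infty}}
\newcommand{\Res}{\mathrm{Res}}

\begin{document}

\title[Moebius rigidity for arbitrary types]{Moebius rigidity for arbitrary types on boundaries of symmetric spaces and Euclidean buildings}
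\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract:} Beyrer attached a cross ratio to every type of boundary point of a symmetric space or Euclidean building, and proved rigidity theorems for cross ratio preserving bijections of the chamber set. We classify such bijections for arbitrary types. They come from isometries of a canonical hull, which for an irreducible space is the space itself except in three families. For symmetric spaces it is enough to have a bijection between Zariski dense subsets. For buildings one real valued cross ratio suffices, without any discreteness. We exclude only vertex types on rank two factors bounded by a non-Moufang $m$-gon with $m\geq4$, and an example shows that this exclusion cannot be dropped.

\section{Introduction}

A permutation of the circle at infinity of the hyperbolic plane which preserves the classical cross ratio is the boundary map of an isometry. Bourdon \cite{Bo} proved the same for all symmetric spaces of rank one, and it also holds for trees \cite{T86,BS}. Here we determine what remains of this statement in higher rank.

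Let $M$ be a symmetric space of non-compact type or a thick Euclidean building, with model chamber $\sigma$. For a type $\xi\in\sigma$ let $\F^+$ and $\F^-$ be the \emph{flag spaces} of boundary points of type $\xi$ and of the opposite type $\iota\xi$. Beyrer \cite{Be} constructed a real valued cross ratio $\cro_\xi(x_1,y_1,x_2,y_2)$ for $x_a\in\F^+$ and $y_b\in\F^-$. When $\xi$ is regular, both flag spaces are the set of chambers at infinity. In this case he showed, for symmetric spaces and for locally compact discrete buildings, that a bijection preserving $\cro_\xi$ extends to an isometry after rescaling the irreducible factors. For general buildings he obtained this conclusion for maps preserving a vector valued cross ratio, that is, all the $\cro_\xi$ at once.

This leaves open the singular types, the case of a single real valued cross ratio on a non-discrete building, and maps that are given only on a subset such as a limit set. We treat all three questions. Since $\F^+\neq\F^-$ in general, we work with pairs of maps. Given $(M_i,\xi_i)$ and subsets $\Lambda_i^\pm\subset\F_i^\pm$, $i=1,2$, a \emph{Moebius bijection} is a pair $f$ of bijections $f_\pm:\Lambda_1^\pm\to\Lambda_2^\pm$ which preserves opposition and non-opposition and satisfies
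\[
\cro_{\xi_1}(x_1,y_1,x_2,y_2)=\cro_{\xi_2}(f_+x_1,f_-y_1,f_+x_2,f_-y_2)
\]
whenever both $x_a$ are opposite both $y_b$. No continuity is assumed. The Moebius bijections of \cite{Be} are such pairs, with $f_+=f_-$.\medskip

For singular types the rigidity statement is false as it stands. In each row of the following table the two split groups have the same flag spaces.
\begin{center}
\medskip
\begin{tabular}{lll}
$G$ & $\hat G$ & $\F^+$\\ \hline
$\mathrm{Sp}_{2n}$, $n\geq2$ & $\mathrm{SL}_{2n}$ & points of $\PP^{2n-1}$\\
$\mathrm{Spin}_{2n+1}$, $n\geq3$ & $\mathrm{Spin}_{2n+2}$ & maximal subspaces of the quadric in $\PP^{2n}$\\
$\mathrm{G}_2$ & $\mathrm{SO}_7$ & points of the quadric in $\PP^6$
\end{tabular}
\medskip
\end{center}
We call an irreducible pair $(M,\xi)$ \emph{exceptional} if $M$ is the symmetric space of such a $G$ over $\R$ or $\C$, or its Bruhat--Tits building over a valued field, and $\xi$ is the indicated vertex. The corresponding space of $\hat G$ has larger rank, and after scaling it has the same cross ratio. We call it the \emph{partner} of $M$.

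In general, write $M=M^1\times\dots\times M^l$ with irreducible factors and $\xi=\sum\mu_k\xi^k$, where $\mu_k\geq0$ and $\xi^k$ is a type of $M^k$. Discard the factors with $\mu_k=0$, multiply the metric of the others by $\mu_k$, and replace exceptional factors by their partners until none is left. The result is the \emph{hull} $\hat M$. Each of its factors carries a type, and $\cro_\xi$ is the sum of their cross ratios. In particular $\hat M=M$ if $(M,\xi)$ is irreducible and not exceptional.

An isometry of hulls is \emph{admissible} if it is a product of isometries between factors which match these types. On a factor which is a Euclidean cone we only ask that the open faces containing the types be matched. Admissible isometries induce Moebius bijections, and our main results are converses.

\begin{thmx}\label{A}
Let $X_1,X_2$ be symmetric spaces of non-compact type with arbitrary types $\xi_1,\xi_2$, and let $f$ be a Moebius bijection between Zariski dense subsets $\Lambda_i^\pm\subset\F_i^\pm$. Then there is a unique admissible isometry $\hat X_1\to\hat X_2$ whose boundary map agrees with $f_\pm$ outside proper algebraic subsets of $\F_1^\pm$. If the $\Lambda_1^\pm$ have positive measure, in particular if they are the whole flag manifolds, it agrees with $f_\pm$ everywhere.
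\end{thmx}

For buildings we need the following condition on $(E,\xi)$.
\begin{enumerate}
\item[(M)] There is no factor $E^k$ with $\mu_k>0$ such that $\xi^k$ is a vertex and the building at infinity of $E^k$ is a non-Moufang generalized $m$-gon with $m\geq4$.
\end{enumerate}
It holds for every building if $\xi$ is regular. It holds for every $\xi$ if the factors of rank two are Bruhat--Tits buildings or of type $\tilde A_2$.

\begin{thmx}\label{B}
Let $E_1,E_2$ be thick Euclidean buildings, not necessarily discrete, locally compact or complete, with types $\xi_1,\xi_2$ satisfying \emph{(M)}. Then every Moebius bijection $\F_1^\pm\to\F_2^\pm$ is induced by a unique admissible isometry $\hat E_1\to\hat E_2$.
\end{thmx}

Already for regular types this removes the discreteness from the first theorem of \cite{Be}, and replaces the vector valued cross ratio in the second by a single real one. One would like to omit (M), but that is impossible.

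\begin{thmx}\label{C}
There are Euclidean cones $E_1,E_2$ over thick generalized quadrangles, with non-exceptional vertex types, and a Moebius bijection $\F_1^\pm\to\F_2^\pm$ which is induced by no isometry.
\end{thmx}

We do not know whether (M) is needed for buildings that are not cones, or for pairs with $f_+=f_-$.\medskip

The two rigidity proofs are quite different. For symmetric spaces we show that the identity between the cross ratios, although it is transcendental, passes to the irreducible components of the Zariski closures of the graphs of $f_\pm$. This produces isomorphisms of complex flag varieties. For buildings we recognize the lines of a flag space from the opposition relation, and pass repeatedly from points to point-line pairs until we reach the chambers. The cross ratio then gives the metrics of the wall trees.

Section 2 fixes notation. Section 3 computes the cross ratio in representations and along walls. Section 4 deals with spherical buildings, and Section 5 contains the proofs of the three theorems. Moufang octagons are treated in the appendix.\medskip

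\textsc{Related Work:} The table is Onishchik's list of flag varieties with extra automorphisms \cite{On,De}. For Zariski dense \emph{subgroups}, the related marked length rigidity is due to Dal'Bo and Kim \cite{DK}. Our use of kernels and their mixed derivatives is in the spirit of Calabi's diastasis \cite{Ca}. Abramenko and Van Maldeghem \cite{AV} recovered a spherical building from the opposition of its chambers. For vertices, Kasikova and Van Maldeghem \cite{KV} introduced the geometric lines and round-up triples which we use. They, and recently Busch and Van Maldeghem \cite{BV}, classified geometric lines and opposition preserving maps for many vertex types. In particular most cases of Proposition \ref{classify} are theirs; we give a uniform proof that includes the remaining nodes of $E_7$ and $E_8$. The route through wall trees and Tits' extension theorem follows \cite{KW,St,Be}.

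\section{Preliminaries}

\textsc{Spaces and flag spaces} \cite{T86,KW}: A Euclidean building $E$ comes with an apartment system, which need not be the complete one. The building at infinity $\Di E$ is formed with respect to this system, isometries are required to respect it, and $E$ is \emph{thick} if $\Di E$ is. We write $(\am,W)$ for the model apartment of $M$ with its finite Weyl group, so types are unit vectors in $\am$. A point of $\F^\pm$ is identified with the simplex of $\Di M$ containing it in its interior. Flag manifolds of symmetric spaces are regarded as real algebraic varieties, also for complex groups.

If $\Di E$ is the building of a split simple group of rank at least two over a field $K$, then $E$ is, up to scale, the Bruhat--Tits building of this group for a possibly trivial non-archimedean absolute value on $K$ (\cite[Th\'eor\`eme 3]{T86}, \cite{BT}). So for buildings, being exceptional depends only on $\Di E$ and a node of its diagram.\medskip

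\textsc{Cross ratios} \cite[Sections 3, 4]{Be}: For opposite points $x\op y$ and $o\in M$ put $(x|y)_o=\lim_{t\to\infty}t-\frac12d(\gamma_{ox}(t),\gamma_{oy}(t))$, using unit speed rays. If $b_x,b_y$ are Busemann functions, decreasing towards $x$ and $y$, then
\begin{equation}\label{gromov}
2(x|y)_o=b_x(o)+b_y(o)-\min(b_x+b_y).
\end{equation}
This is \cite[Proposition 3.3]{Be}, with the second base point on a geodesic from $x$ to $y$. The cross ratio is
\[
\cro_\xi(x_1,y_1,x_2,y_2)=-(x_1|y_1)_o-(x_2|y_2)_o+(x_1|y_2)_o+(x_2|y_1)_o .
\]
We only use it when all four pairs are opposite. It scales with the metric and vanishes on a cone. It is linear in $\xi$ on each face of $\sigma$, and on a product it equals $\sum\mu_k\cro_{\xi^k}$ \cite[Lemma 4.1, Proposition 3.12]{Be}.\medskip

\textsc{Walls:} Let $\beta$ be a unit normal of a wall in an apartment. The parallel set of the wall splits as $\beta^\perp\times T$, where $T$ is a rank one symmetric space or a tree. The boundary points of $T$ (those coming from the apartment system) correspond to the half-apartments of $\Di M$ bounded by the wall. They carry the cross ratio $\cro_T$. A tree is determined by this cross ratio \cite{T86,BS}, so Tits' extension theorem reads as follows.

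\begin{The}[{\cite[Th\'eor\`eme 2]{T86}, \cite[4.28]{KW}}]\label{tits}
Let $E_1,E_2$ be irreducible thick Euclidean buildings. An isomorphism $\Di E_1\to\Di E_2$ which preserves $\cro_T$ for all walls is induced by a homothety.
\end{The}

\textsc{Spherical buildings} \cite{T74,TW}: All spherical buildings are thick, and $\angle$ denotes the angular metric. Nodes are numbered as in Bourbaki. An irreducible building of rank at least three is Moufang and of crystallographic type, and a Moufang building has a strongly transitive automorphism group. The \emph{$j$-shadow} of a simplex is the set of $j$-vertices incident with it. A non-empty intersection of shadows is a shadow \cite[\S12]{T74}. We use the following standard properties of opposition.
\begin{enumerate}[(O1)]
\item Two simplices of opposite types are opposite if and only if their vertices are, type by type. A simplex opposite a face of $x$ is a face of a simplex opposite $x$.
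\item If $x\neq x'$ have the same type, some simplex is opposite $x$ and not $x'$.
\item Let $c_1,c_2$ be chambers. Every chamber opposite $c_2$ can be joined to a chamber opposite $c_1$ by a gallery of chambers opposite $c_2$.
\item Let $z$ be a simplex without $j$-vertex. The non-empty sets of the form $\{j\text{-vertices of }\Res(z)\text{ opposite }y\}$, with $y$ a vertex of the building, are exactly the corresponding sets formed within the building $\Res(z)$.
\end{enumerate}
For (O3), increase the distance from $c_1$ one step at a time; thickness allows us to avoid the one chamber in each panel which is not opposite $c_2$. Property (O4) follows from (O1) and \cite[3.28]{T74}.

\section{Cross ratios}

For a bilinear pairing $k$ of two vector spaces, and points of their projective spaces, put
\[
R_k(x_1,y_1,x_2,y_2)=\frac{k(x_1,y_1)\,k(x_2,y_2)}{k(x_1,y_2)\,k(x_2,y_1)} .
\]
In the next lemma $G$ is a semisimple Lie group acting on its symmetric space, or a split simple group acting on its Bruhat--Tits building. For $\mathrm{SL}_n(\R)$ the formula is in \cite{Be}.

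\begin{Lem}\label{rep}
Let $\xi$ be a vertex, and let $V^\pm$ be representations of $G$ with an invariant pairing $k$. Suppose that $k(v^+,v^-)\neq0$, where the lines spanned by $v^\pm\in V^\pm$ have the same stabilizers as two opposite points of $\F^\pm$. Identify $\F^\pm$ with the orbits of these lines. Then $x\op y$ if and only if $k(x,y)\neq0$, and $\cro_\xi=c\log|R_k|$ for some $c>0$.
\end{Lem}

\begin{proof}
The vectors $v^\pm$ have weights $\pm\chi$, where $\chi$ is a positive multiple of $\langle\xi,\cdot\rangle$. Any pair $(x,y)$ can be moved into the standard apartment. There it is represented by weight vectors, whose weights cancel exactly when $x\op y$. As $G$ is transitive on opposite pairs, the first claim follows.

Let $b^\pm$ be Busemann functions of the two given points. The stabilizer of either point shifts its Busemann function by a homomorphism, which can be read off from the translations of the apartment. Hence there is $c>0$ such that $pv^\pm=tv^\pm$ implies $b^\pm\circ p^{-1}=b^\pm+2c\log|t|$. For $v=tgv^\pm$ we can therefore define $b_v=b^\pm\circ g^{-1}+2c\log|t|$. On opposite pairs, $\min(b_v+b_w)-2c\log|k(v,w)|$ is invariant under $G$ and under scalars, so it is constant. Now apply \eqref{gromov}.
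\end{proof}

In the three rows of the table, take for $V^\pm$ respectively the standard representation of $\hat G$ and its dual, a half-spin representation and its dual, and two copies of the quadratic space of dimension seven. It is classical that the orbits of highest weight lines are the same for $G$ and $\hat G$. In the first row a point $y\in\F^-$ becomes the hyperplane $y^\perp$. In the second, a maximal subspace of the quadric in $\PP^{2n}$ lies in exactly one maximal subspace of each family of the quadric in $\PP^{2n+1}$. In the third, the points of the split Cayley hexagon are all points of the quadric.

Lemma \ref{rep} applies to both groups with the same $k$. So opposition agrees, and so do the cross ratios once the space of $\hat G$ is suitably scaled. This justifies the definition of the partner. The passage to the hull terminates, since a partner in the first two rows is simply laced and a partner in the third is of type $B_3$. (The latter is again exceptional over a perfect field of characteristic two.) In the third row, and in the second for odd $n$, the identification has $f_+=f_-$. So the exceptions also occur for Moebius maps in the sense of \cite{Be}.

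\begin{Lem}\label{wall}
Let $M_1,M_2$ be irreducible and let $\phi:\Di M_1\to\Di M_2$ be an isomorphism which induces a Moebius bijection. Then $\phi$ preserves $\cro_T$ for all walls. If some $\cro_T$ is not identically zero, then $\phi$ maps the type $\xi_1$ to $\xi_2$.
\end{Lem}

\begin{proof}
Identify two corresponding apartments with $\am$ so that $\phi$ is the identity on their boundaries. Then $\xi_1,\xi_2$ are interior points of the same face of $\sigma$. Fix a wall $\beta^\perp$ with parallel sets $\beta^\perp\times T_i$, and for $w\in W$ write $w\xi_i=\eta_i+s_i\beta$ with $\eta_i\perp\beta$. The numbers $s_1,s_2$ have the same sign.

Suppose they are positive. For a boundary point $e$ of $T_i$, with ray $\gamma_e$ from a base point, the rays $t\mapsto(\pm t\eta_i,\gamma_e(s_it))$ define points $x(e)\in\F_i^+$ and $y(e)\in\F_i^-$. These occupy fixed positions in the half-apartment $e$, so $\phi x(e)=x(\phi e)$ and $\phi y(e)=y(\phi e)$. For $e\neq e'$, half the distance between the rays to $x(e)$ and $y(e')$ at time $t$ is
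\[
\sqrt{t^2|\eta_i|^2+\big(s_it-(e|e')+o(1)\big)^2}=t-s_i(e|e')+o(1).
\]
Hence $(x(e)|y(e'))=s_i(e|e')$, and the Moebius property gives
\[
\langle w\xi_1,\beta\rangle\,\cro_{T_1}=\langle w\xi_2,\beta\rangle\,\phi^*\cro_{T_2}.
\]
Reflecting in the wall, we see that this holds for all $w\in W$. Since $W\beta$ spans $\am$, we get $\cro_{T_1}\cdot\xi_1=\phi^*\cro_{T_2}\cdot\xi_2$. Both claims follow, because $\xi_1,\xi_2$ are unit vectors in the same chamber.
\end{proof}

\section{Opposition preserving maps}

Let $\Delta$ be a spherical building and $J$ a non-empty set of nodes. In this section $\F^+$ and $\F^-$ are the sets of simplices of types $J$ and $\iota J$, and we call their elements \emph{points}. Everything said about $\F^+$ also applies to $\F^-$. An \emph{equivalence} is a pair of bijections $f_\pm:\F_1^\pm\to\F_2^\pm$ preserving opposition and non-opposition. By (O2), $f_+$ determines $f_-$. For irreducible $\Delta$ we call $(\Delta,j)$ \emph{tame} if it is not exceptional and $\Delta$ is not a non-Moufang $m$-gon with $m\geq4$.

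\begin{The}\label{opp}
For $i=1,2$, suppose that $J_i$ meets every irreducible factor of $\Delta_i$, and that every factor which it meets in a single node is tame with this node. Then every equivalence is induced by a unique isomorphism $\Delta_1\to\Delta_2$.
\end{The}

A \emph{geometric line} is a set $L\subset\F^+$ with at least two points such that every $y\in\F^-$ is non-opposite either to exactly one point of $L$ or to all of them. By (O3) it has at least three points. Geometric lines $L\subset\F^+$ and $L'\subset\F^-$ are \emph{matched} if non-opposition is a bijection between them. Equivalences preserve these notions.

For $j\in J$, the $J$-faces of the chambers through a panel of cotype $j$ form an \emph{ordinary line of colour $j$}. Distinct points on an ordinary line are \emph{collinear}. We write $n(j)$ for the set of neighbours of $j$ in the diagram, $\xi_j$ for the vertex of $\sigma$ of type $j$, and $\alpha_j,s_j$ for the simple root and its reflection.

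\begin{Lem}\label{lines}
\begin{enumerate}[(a)]
\item Ordinary lines are geometric, and opposite panels give matched lines. No geometric line properly contains another.
\item Two points lie on at most one ordinary line. The pairs $(x,L)$, with $L$ an ordinary line of colour $j$ and $x\in L$, correspond bijectively to the simplices of type $J\cup n(j)$.
\item Such pairs $(x,L)$ and $(y,L')$, of colours $j$ and $\iota j$, are opposite simplices if and only if $x\op y$ and $L,L'$ are matched.
\item Distinct $j$-vertices have distance at least $\angle(\xi_j,s_j\xi_j)$. Two points which differ only in their $j$-vertices are collinear if and only if these vertices have exactly this distance.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Let $y$ be opposite the $J$-face of a chamber $c$ through the given panel, and extend $y$ to a chamber $d\op c$. Exactly one chamber $c'$ through the panel is not opposite $d$. It lies in the apartment spanned by $c$ and $d$, so its $J$-face is not opposite $y$. This gives the first two claims. If $L_0\subsetneq L$ were geometric lines, take $y$ opposite a point of $L_0$ and not opposite some point of $L\setminus L_0$. It would be non-opposite to two points of $L$, but not to all.

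(b) The line of a panel depends only on its face $z$ of type $(J\setminus\{j\})\cup n(j)$, as $j$ is isolated in the diagram of $\Res(z)$. Represent the points by an interior type $\xi$. The vector $\xi+s_j\xi$ lies in the open cone over the face of type $(J\setminus\{j\})\cup n(j)$. So $z$ is recovered as the carrier of the midpoint of any two points of the line, and is empty if they are antipodal.

(c) The conditions are necessary by (a). Conversely, an apartment containing panels for $L$ and $L'$ contains two points of each line. If the lines are matched, each of the first two is opposite one of the other two. So the two pairs are antipodal, and hence so are their midpoints. Now use (O1).

(d) Put the two points in an apartment. As positive chamber take one containing the first point and as near as possible to the second. The $j$-vertex $v\neq\xi_j$ of the second point lies in the orbit of $\xi_j$ under the stabilizer of the common face. It is non-negative on all simple roots of this stabilizer other than $\alpha_j$, hence negative on $\alpha_j$. So $s_jv$ is strictly nearer to $\xi_j$ than $v$ is. If $\angle(\xi_j,v)$ is the least distance between distinct $j$-vertices, this forces $v=s_j\xi_j$. The case $J=\{j\}$ gives the first claim, and then the general case gives the second.
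\end{proof}

\subsection*{Reduction to vertices}
Three points form a \emph{round-up triple} if no $y\in\F^-$ is opposite exactly one of them. Any three distinct points of a geometric line do.

\begin{Lem}\label{triple}
Two points of a round-up triple differ in at most one vertex.
\end{Lem}

\begin{proof}
Let $x_1,x_2,x_3$ be the triple. For a chamber $d$ let $D_k(d)$ be the set of $j\in J$ such that the $j$-vertex of $x_k$ is opposite no vertex of $d$. By (O1):
\begin{enumerate}[(i)]
\item it does not happen that exactly one of the three sets $D_k(d)$ is empty;
\item no $j$ belongs to exactly two of them.
\end{enumerate}
Suppose $x_1,x_2$ differ in at least two vertices. Extend them to chambers $c_1,c_2$, and apply (O3) to the chamber opposite $c_2$ in an apartment containing both. Along the resulting gallery $D_2$ is empty, while $D_1$ has at least two elements at the start and none at the end. Crossing a panel of cotype $\iota j$ affects only the element $j$. So the gallery has a chamber $d$ with $D_1(d)=\{i,j\}$, $i\ne j$, such that $j$ leaves $D_1$ across the next panel. By (i), $D_3(d)=\emptyset$.

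By Lemma \ref{lines}(a) for vertices, for each $k$ exactly one chamber through this panel has $j\in D_k$. For $k=1$ it is $d$. Let $d'\neq d$ be the one for $k=2$. Then $D_1(d')=\{i\}$ and $D_2(d')=\{j\}$. Now (i) forces $D_3(d')=\{j\}$, contradicting (ii).
\end{proof}

Consequently only one vertex varies along a geometric line. We call its type the \emph{colour} of the line.

\begin{Lem}\label{split}
For every equivalence $f$ there are a bijection $j\mapsto j'$ from $J_1$ to $J_2$ and equivalences $f^j$ from $(\Delta_1,\{j\})$ to $(\Delta_2,\{j'\})$ such that $f$ is given vertex by vertex by the $f^j$. Two nodes $i,j\in J_1$ lie in the same irreducible factor if and only if $i',j'$ do.
\end{Lem}

\begin{proof}
Matched lines have opposite colours. Otherwise, by (O1), opposition between them would be a product relation.

Every geometric line $L$ is matched with an ordinary line. Indeed, for distinct $x_1,x_2\in L$ take the gallery of the last proof, and a panel across which $D_1$ becomes empty. On its line $L'$, each of $x_1,x_2$ is non-opposite to exactly one point, and these points $y_1,y_2$ are distinct. So every point of $L'$ is opposite $x_1$ or $x_2$, and is therefore non-opposite to exactly one point of $L$. In turn every point of $L$ is opposite $y_1$ or $y_2$, and is non-opposite to exactly one point of $L'$.

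Two panels of the same cotype have a common opposite by (O3). Hence two geometric lines in $\F^+$ have the same colour if and only if they are joined by a chain of matched lines. So $f$ induces a bijection $j\mapsto j'$ of colours, compatible with $\iota$. Two points have the same $j$-vertex if and only if they are joined by a chain of geometric lines of colours other than $j$, since residues are gallery connected. This defines $f^j$, which is an equivalence by (O1). Finally, two nodes lie in different factors if and only if all vertices of the one type are incident with all vertices of the other.
\end{proof}

\subsection*{Lines of vertices}
The geometric lines of a symplectic polar space are all lines of the ambient projective space. Those which are not ordinary are called \emph{hyperbolic}.

\begin{Prop}\label{classify}
Let $\Delta$ be irreducible and Moufang, of rank at least two, and $J=\{j\}$. If some geometric line is not ordinary, then $\Delta$ is the building of a split group, and $(\Delta,j)$ is of type
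\[
(C_n,j)\text{ with }j<n,\quad (B_n,n),\quad (F_4,3),\quad (F_4,4)\quad\text{or}\quad(G_2,1).
\]
Except for $G_2$, let $I$ be the path in the diagram which starts at $j$ and ends with the double edge. The residues of type $I$ are symplectic polar spaces, and the non-ordinary geometric lines are exactly their hyperbolic lines.
\end{Prop}

\begin{proof}
Let $x_1,x_2,x_3$ be distinct points of a geometric line $L$. Every point $u$ of the geometric realization of $\Delta$ satisfies
\begin{equation}\label{ultra}
\angle(u,x_3)\leq\max\{\angle(u,x_1),\angle(u,x_2)\}.
\end{equation}
Indeed, the antipode of $x_3$ in an apartment through $u$ and $x_3$ is also opposite $x_1$ or $x_2$, and we apply the triangle inequality. By symmetry the largest of the three distances is attained twice.

Let $\Sigma$ be an apartment containing $x_1,x_2$. Then \emph{equality holds in \eqref{ultra} on $\Sigma$}: first off the great sphere $(x_1-x_2)^\perp$, and then everywhere by continuity. As $\cos\angle(\cdot,x_3)$ is linear on each chamber, this sphere cuts no chamber. So it is a wall $\beta^\perp$, and $x_2=s_\beta x_1$. A simplex in this wall which is incident with $x_1$ is incident with all points of $L$, since they have the same distances to its points. In particular $L$ is ordinary if $x_1,x_2$ are collinear.

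Assume now that $L$ is not ordinary. Then $\Delta$ is not a projective plane. A Moufang hexagon with a non-ordinary geometric line of points is a split Cayley hexagon, by the second main result of \cite{BV}. Octagons are excluded by Lemma \ref{oct}. In the other cases we claim that $L$ lies in the point set of a residue which is a polar space. For quadrangles there is nothing to prove, so let the rank be at least three.

Choose a root system for $W$ in which $\beta$ is a \emph{short} root (all roots are short in the simply laced case), with $\langle x_1,\beta\rangle>0$. Suppose that $\beta=\gamma+\delta$ for roots $\gamma,\delta$ which are positive on $x_1$. They form an obtuse angle, so they are a base of the subsystem $A_2$ or $B_2$ in their span. Take a simplex $z$ of $\Sigma$ spanning $\gamma^\perp\cap\delta^\perp$, and let $\bar x_k$ be the direction of $x_k$ in the polygon $\Res(z)$. The three functions $\angle(\cdot,x_k)$ agree on $z$. So for $u$ in a chamber through $z$, with direction $\bar u$, we have
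\[
\cos\angle(u,x_k)=a(u)+b(u)\cos\angle(\bar u,\bar x_k),
\]
where $a(u)$ and $b(u)>0$ do not depend on $k$. Hence \eqref{ultra} holds for the $\bar x_k$ in every order, and their carriers form a round-up triple. The carrier of $\bar x_1$ is the chamber bounded by $\gamma^\perp$ and $\delta^\perp$. It shares no vertex with its image under $s_\beta$, which contradicts Lemma \ref{triple}.

Among the chambers of $\Sigma$ containing $x_1$, take as positive chamber one for which $\beta$ has least height. Then $\langle\beta,\alpha_k\rangle\leq0$ for $k\neq j$, so $\langle\beta,\alpha_j\rangle>0$ and $\beta-\alpha_j$ is a root or zero. By the previous paragraph, $\alpha_j$ has coefficient one in $\beta$. The short roots with this property form a single orbit of the stabilizer of $x_1$ in $W$ \cite[Lemma 1]{ABS}. As $x_1,x_2$ are not collinear, $\alpha_j$ is long. So we may assume that $\beta$ is the sum of the simple roots along the path $I$ from $j$ to the nearest short node. The face of cotype $I$ of the positive chamber lies in $\beta^\perp$. Hence $L$ lies in its residue $\Pi$, which proves the claim.

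By (O4), $L$ is a geometric line of $\Pi$. By strong transitivity any two non-collinear points of $\Pi$ lie on a geometric line. This property passes to the quadrangle which is the residue of a singular subspace $U$ of corank two, since a geometric line with two points in $U^\perp$ lies in $U^\perp$.

In this quadrangle let $L$ be a geometric line through non-collinear points $a,b$. It lies in $m^\perp$ for each $m\in\{a,b\}^\perp$. It meets each line $\ell$ through $m$, because $\ell=m^\perp\cap p^\perp$ for $p\in\ell\setminus\{m\}$. Hence $L=\{m,m'\}^\perp$ for any distinct $m,m'\in\{a,b\}^\perp$. So all traces $\{m,m'\}^\perp$ are geometric lines, and two distinct traces in $m^\perp$ meet in exactly one point. That is, all points are projective, and by Schroth's theorem \cite[6.2.1]{VM} the quadrangle is symplectic. By Tits' classification \cite{T74,TW}, a building of type $B_n$ or $F_4$ with such a residue belongs to a split group, for which the nodes on the side of the points of the quadrangle are short. This gives the list. The last statement follows from (O4).
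\end{proof}

\begin{Prop}\label{tame}
An equivalence between tame pairs $(\Delta_1,j_1)$ and $(\Delta_2,j_2)$ maps ordinary lines to ordinary lines.
\end{Prop}

\begin{proof}
The tame pairs with non-ordinary geometric lines are the split ones of type $(C_n,j)$ with $1<j<n$, $(F_4,3)$ and $(F_4,4)$. We first show that their self-equivalences preserve ordinary lines. Call two points \emph{adjacent} if they lie on a geometric line. Let $\mathcal N(L)$ be the adjacency graph on the points outside $L$ which are adjacent to all points of $L$.

\emph{Type $(C_n,j)$.} The points are isotropic $j$-spaces, adjacent if they meet in dimension $j-1$. A geometric line consists of the $j$-spaces between a space $A$ of dimension $j-1$ and a space $B\subset A^\perp$ of dimension $j+1$. Each member of $\mathcal N(L)$ contains $A$ or lies in $B$, and members of different kinds are not adjacent. If $L$ is ordinary, $B$ is isotropic and both kinds occur, so $\mathcal N(L)$ is disconnected. Otherwise $A$ is the radical of $B$, only the first kind occurs, and $\mathcal N(L)$ is complete.

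\emph{Type $(F_4,3)$.} View the vertices of types $4,3,2$ as points, lines and planes of a metasymplectic space. The members of $L$ are lines through a common point $p$, so adjacent lines meet. By the second row of the table and triality, the lines through $p$ with their geometric lines form the split quadric in $\PP^7$. So the members of $\mathcal N(L)$ through $p$ form a non-empty connected graph: a cone over a grid, with the vertex $L$ removed. A member not through $p$ forms a triangle with any two members of $L$, and this triangle spans a plane. So there is none if $L$ is hyperbolic. If $L$ is a pencil in a plane, these members are the other lines of that plane, and they meet no member through $p$. Again $\mathcal N(L)$ is disconnected exactly when $L$ is ordinary.

\emph{Type $(F_4,4)$.} Here $\F^+=\F^-$, and the points of an apartment are the short roots. Distinct points have distance $\pi/3$, $\pi/2$, $2\pi/3$ or $\pi$. They are collinear in the first case and adjacent in the first two. So the points which are neither equal nor adjacent to an opposite of $y$ form the closed ball of radius $\pi/3$ about $y$. Its centre is its only point adjacent to all the others: for $x\neq y$ in the ball, the root $y-x$ of a common apartment lies in the ball and has distance $2\pi/3$ from $x$. Thus $f_+=f_-$, and collinearity is preserved.\medskip

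In these cases the self-equivalences therefore have exactly two orbits on geometric lines. Now consider two tame pairs. If neither has a non-ordinary geometric line, we are done. Otherwise one of them is in the above list. Then in both there are two orbits, and not all points are adjacent. So the other building is not of type $A_1$ or $A_2$, hence is Moufang, and its ordinary lines form only one of the two orbits. It is therefore also in the list.

It remains to exclude that $f_+$ interchanges ordinary and hyperbolic lines. By \eqref{ultra} and Lemma \ref{lines}(d), a point outside a geometric line which is collinear with two of its points is collinear with all of them. In a symplectic polar space the corresponding statement for being joined by a hyperbolic line is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opp}]
We first show that each $f^j$ from Lemma \ref{split}, and its inverse, preserves ordinary lines. We may regard $f^j$ as an equivalence between the factors containing $j$ and $j'$. If both are tame, Proposition \ref{tame} applies.

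Otherwise, say, the first is not tame, so it contains a second node $i\in J_1$. It is a polygon, or $j$ is the type of the points or of the maximal subspaces of a polar space. In each case every ordinary line is an intersection of $j$-shadows of $i$-vertices. Its image is a geometric line and an intersection of $j'$-shadows of $i'$-vertices. Being a shadow with more than one point, the image contains an ordinary line, and so it is ordinary by Lemma \ref{lines}(a). The second factor is a polygon, or its automorphism group is transitive on ordinary lines. Hence all its ordinary lines are intersections of shadows of $i'$-vertices, and the same argument applies to the inverse.

By Lemma \ref{lines}(b) and (d), a geometric line of colour $j$ in $\F^+$ is ordinary if and only if its $j$-vertices form an ordinary line. So $f_+$ maps the ordinary lines of colour $j$ onto those of colour $j'$, and likewise for $f_-$. By Lemma \ref{lines}(b) and (c), $f$ lifts to an equivalence between the simplices of types $J_1\cup n(j)$ and $J_2\cup n(j')$.

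These types again satisfy the hypothesis, so by repeating the step we lift $f$ to an equivalence between the chamber sets. By Lemma \ref{split} the lift of $f_+$ comes from a bijection of vertices, which is thus an isomorphism of buildings. It maps the set of chambers containing $x\in\F_1^+$ onto the set of chambers containing $f_+x$. So it induces $f_+$, and hence $f_-$. An isomorphism inducing $f$ induces each of the lifts, so it is unique.
\end{proof}

\section{Cross ratio preserving maps}

\subsection{Symmetric spaces}
The coefficients in the next lemma are arbitrary real numbers, so the equation $\Phi=0$ is not algebraic.

\begin{Lem}\label{closure}
Let $k_\nu:V_\nu^+\times V_\nu^-\to\R$ be finitely many bilinear pairings of finite dimensional spaces, let $c_\nu\in\R$, and put $\mathbf P^\pm=\prod_\nu\PP(V_\nu^\pm\otimes\C)$ and $\Phi=\sum c_\nu\log|R_{k_\nu}|$. Let $A^\pm\subset\mathbf P^\pm$ be sets of real points with irreducible Zariski closures $Y^\pm$. If $\Phi$ vanishes on $(A^+\times A^-)^2$ wherever it is defined, then the same holds on $(Y^+\times Y^-)^2$.
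\end{Lem}

\begin{proof}
Call $p,q$ \emph{transverse} if all $k_\nu(p,q)$ are non-zero; $\Phi$ is defined where all four pairs are transverse. We may assume that $Y^+\times Y^-$ contains a transverse pair. Replace $V_\nu^-$ by the span of the $\nu$-th coordinates of $A^-$, and $V_\nu^+$ by its quotient by the annihilator of this span. The points of $Y^+$ where the projection is undefined form a proper closed subset and are transverse to no point of $Y^-$, so we may discard them. Now every point of $\mathbf P^+$ is transverse to a non-empty Zariski open subset of $Y^-$.

There is a real point $p_0$ such that $A^+\cap U$ is Zariski dense in $Y^+$ for every neighbourhood $U$ of $p_0$ in the usual topology. Otherwise, by compactness, $A^+$ would be a finite union of non-dense sets. Let $(\mathcal O,\mathfrak m)$ be the local ring of holomorphic germs on $\mathbf P^+$ at $p_0$, and $\mathcal I$ the ideal of germs vanishing on $A^+$ near $p_0$. Use real affine charts at $p_0$ to represent points by vectors. For $q$ in the set $Y_0^-$ of points of $Y^-$ transverse to $p_0$, define $\varphi_q\in\mathfrak m$ by
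\[
\varphi_q(p)=\sum_\nu c_\nu\log\frac{k_\nu(p,q)}{k_\nu(p_0,q)} ,
\]
with the principal branch of the logarithm. Its Taylor coefficients are regular functions of $q\in Y_0^-$.

For $q,q'\in A^-\cap Y_0^-$, the hypothesis says that $\varphi_q-\varphi_{q'}$ is constant on $A^+$ near $p_0$. The constant is zero by continuity, so $\varphi_q-\varphi_{q'}\in\mathcal I$. For every $N$, the regular map $q\mapsto\varphi_q$ from $Y_0^-$ to the finite dimensional space $\mathcal O/(\mathcal I+\mathfrak m^N)$ is thus constant on a Zariski dense set, and hence constant. If $\eta$ is a tangent vector at a smooth point $q$ of $Y_0^-$, Krull's intersection theorem gives
\[
\partial_\eta\varphi_q\in\bigcap_N(\mathcal I+\mathfrak m^N)=\mathcal I .
\]
But $\partial_\eta\varphi_q$ is a \emph{rational} function of $p$, regular at the points transverse to $q$. By the choice of $p_0$ it vanishes on $Y^+$.

So for $p_1,p_2\in Y^+$ the function $q\mapsto\sum c_\nu\log|k_\nu(p_1,q)/k_\nu(p_2,q)|$ has zero differential on a non-empty smooth Zariski open subset of $Y^-$. Such a subset is connected and dense in the usual topology. Hence the function is constant wherever it is defined.
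\end{proof}

Let $X$ be a symmetric space with Lie algebra $\g$ and Killing form $B$, and let $J$ be the set of vertices of the face carrying $\xi$. The manifolds $\F^\pm$ are the real points of complex flag varieties $\bF^\pm$ of equal dimension. For $j\in J$, send a point of $\bF^+$ to the top exterior power of the nilradical of the parabolic subalgebra of type $j$ containing it, and do the same for $\bF^-$ with $\iota j$. The Killing form gives a pairing $k_j$ of these lines. Working in a common Cartan subalgebra, one sees that two complex points are opposite if and only if no $k_j$ vanishes on them. By Lemma \ref{rep} and linearity in $\xi$,
\begin{equation}\label{logs}
\cro_\xi=\sum_{j\in J}a_j\log|R_{k_j}|\qquad\text{with all }a_j>0 .
\end{equation}
We use this formula to extend $\cro_\xi$ to complex points.

\begin{Lem}\label{nondeg}
At every opposite pair $(x,y)$, the mixed derivative $\Omega=\sum a_j\,\partial_x\partial_y\log k_j$ is a non-degenerate pairing of $T_x\bF^+$ and $T_y\bF^-$.
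\end{Lem}

\begin{proof}
By invariance we may take the standard pair, with nilradicals $\n^\pm$, represented by vectors $v_j^\pm$. For $U\in\n^-$ and $V\in\n^+$, the mixed term of $\log k_j(e^Uv_j^+,e^Vv_j^-)$ is
\[
k_j([U,V]v_j^+,v_j^-)/k_j(v_j^+,v_j^-)=B(H_j,[U,V]),
\]
where $H_j\in\am$ is dual to the weight of $v_j^+$ and so is a positive multiple of $\xi_j$. Thus $\Omega(U,V)=B([H,U],V)$ with $H=\sum a_jH_j$, and $\mathrm{ad}\,H$ is invertible on $\n^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We pass to the hulls. This changes neither the flag varieties nor the cross ratios, which are still of the form \eqref{logs}.

\emph{Step 1: the closures of the graphs.} Let $Z^\pm\subset\bF_1^\pm\times\bF_2^\pm$ be the Zariski closure of the graph of $f_\pm$. Choose irreducible components $Y^\pm$ which project onto $\bF_1^\pm$. The points of the graph in $Y^\pm$ are Zariski dense in it, so $Y^\pm$ is defined over $\R$. As $f$ preserves opposition, some pair in $Y^+\times Y^-$ is transverse, that is, opposite in both coordinates. By Lemma \ref{closure}, the cross ratios of the first and of the second coordinates agree on $(Y^+\times Y^-)^2$ wherever both are defined.

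Differentiating, we see that $\Omega_1$ and $\Omega_2$ have the same pullback to a generic point of $Y^+\times Y^-$. By Lemma \ref{nondeg} this pullback has rank $\dim\bF_1^+$. So the image of $Y^\pm$ in $\bF_2^\pm$ has at least this dimension. The same argument for $f^{-1}$ gives $\dim\bF_2^+\leq\dim\bF_1^+$. Hence $Y^\pm$ also projects onto $\bF_2^\pm$.

\emph{Step 2: they are graphs.} Let $p=(x,x')\in Y^+$ and $q=(y,y')\in Y^-$. We claim that $x\op y$ if and only if $x'\op y'$. As all four projections are onto and $Y^\pm$ are irreducible, there are $q_2\in Y^-$ transverse to $p$, and $p_2\in Y^+$ transverse to $q$ and $q_2$. Let transverse pairs $(p_1,q_1)$ tend to $(p,q)$. Since the coefficients in \eqref{logs} are positive, the first cross ratio of $(p_1,q_1,p_2,q_2)$ stays bounded if $x\op y$ and tends to $-\infty$ otherwise. The same holds for the second cross ratio and $x',y'$. This proves the claim.

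By (O2) in the complex buildings, $Y^\pm$ is therefore the graph of a bijection $h_\pm:\bF_1^\pm\to\bF_2^\pm$. By Zariski's main theorem it is an isomorphism, defined over $\R$. On real points $h$ is a Moebius bijection. Since each of $h_+,h_-$ determines the other, $Y^\pm$ is the only component of $Z^\pm$ projecting onto $\bF_1^\pm$. So $f_\pm=h_\pm$ outside the projections of the other components, which are proper algebraic subsets.

\emph{Step 3: the isometry.} We use Demazure's theorem \cite[Th\'eor\`eme 1]{De}: if a complex semisimple Lie algebra acts faithfully on one of its flag varieties, it is the algebra of all regular vector fields, unless a simple factor with its parabolic is of type $(C_n,1)$, $(B_n,n)$ or $(G_2,1)$. A real simple factor giving rise to such a pair is either complex, or a real form in which this parabolic is defined over $\R$. By the Satake diagrams only the split forms have this property. So such factors are exceptional and do not occur in a hull.

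Hence $h_+$ induces an isomorphism $\g_1\to\g_2$ of real Lie algebras, taking the stabilizer of $x$ to that of $h_+x$. It comes from a product of homotheties $F:\hat X_1\to\hat X_2$, which induces $h_+$ and therefore $h_-$. Using quadruples with $x_1=x_2$ in all factors but one, we see that each factor of $F$ preserves the cross ratio. The cross ratio of a rank one symmetric space is not identically zero. So Lemma \ref{wall} shows that each homothety has ratio one and matches the types, i.e.\ $F$ is an admissible isometry. It is unique, since its boundary map is algebraic and an isometry of the hull acting trivially on $\F^+$ is trivial.

\emph{Step 4: positive measure.} Let $x\in\Lambda_1^+$ and $z=h_+^{-1}f_+x$. Compare $f$ and $h$ on quadruples $(x,y_1,x_2,y_2)$ whose last three entries lie outside the algebraic subsets of Step 2. We find that $\psi=\sum a_j\log|k_j(x,\cdot)/k_j(z,\cdot)|$ is constant on a set of positive measure in $\F_1^-$. Being real analytic, it is constant on an open set of real points. So the rational form $\partial\psi$ vanishes, and $\psi$ is constant on its domain in $\bF_1^-$. As in Step 2, $x$ and $z$ then have the same opposites, so $x=z$. The argument for $f_-$ is the same.
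\end{proof}

If $f$ is continuous and every non-empty open subset of $\Lambda_1^\pm$ is Zariski dense, then of course $f=h$ everywhere as well. This applies to limit sets of Zariski dense subgroups. In general neither the algebraic subsets nor the density of the image can be omitted.

\begin{Example}
Let $X=\mathbb H^2\times\mathbb H^2$ and $\xi=(\mu_1,\mu_2)$ with irrational ratio. The curve $\Lambda^-=\{(s,t)\mid s,t>0,\ s^{\mu_1}t^{\mu_2}=1\}$ is Zariski dense. The identity of $\Lambda^-$, together with the transposition of $(0,0)$ and $(\infty,\infty)$ in $\Lambda^+=\F^+$, is a Moebius bijection.
\end{Example}

\begin{Example}
Identify the boundary of $\mathbb H^2$ with a line $\ell_0$ of the real projective plane. For each $x\in\ell_0$ choose any line $\ell(x)\neq\ell_0$ through $x$. The map $x\mapsto(x,\ell(x))$ into the full flags of $\mathrm{SL}_3(\R)$ preserves opposition and, by Lemma \ref{rep}, the cross ratio of a suitably scaled $\mathbb H^2$. It need not even be measurable.
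\end{Example}

\subsection{General Euclidean buildings}

\begin{proof}[Proof of Theorem \ref{B}]
The hulls have no exceptional factors and satisfy (M). By Theorem \ref{opp}, $f$ is induced by a unique isomorphism $\Di\hat E_1\to\Di\hat E_2$. This is a product of isomorphisms $\phi:\Di N_1\to\Di N_2$ between irreducible factors. Taking $x_1=x_2$ in all factors but one shows that each $\phi$ induces a Moebius bijection. By Lemma \ref{wall} and Theorem \ref{tits}, $\phi$ preserves all $\cro_T$ and comes from a homothety $N_1\to N_2$.

If some $\cro_T$ is non-zero, the ratio is one and the types are matched. Otherwise Theorem \ref{tits}, applied to $N_i$ and the cone over $\Di N_i$, shows that both factors are cones. We then compose with a dilation to get an isometry. The product of these isometries is admissible and induces $f$.

For uniqueness, an isometry which is trivial at infinity acts on each apartment by a translation. The translation preserves the half-apartments in which this apartment meets others. By thickness these occur for all wall directions, so it is trivial.
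\end{proof}

\subsection{Non-Moufang quadrangles}
Let $O\subset\R^3\subset\PP^3(\R)$ be a smooth closed surface of positive curvature. Let $P$ be the set of its oriented tangent lines, and let $\theta:P\to P$ reverse orientations. If $x,x'\in P$ are coplanar and have different points of contact, their plane cuts $O$ in an oval, which each of them orients. We write $x\perp_1x'$ if the two orientations agree and $x\perp_2x'$ if they do not. If the points of contact coincide, both relations hold by definition. Thus
\begin{equation}\label{twist}
x\perp_1x'\iff x\perp_2\theta x' .
\end{equation}

We define two geometries with point set $P$. Both have as lines the \emph{fibres}, which consist of all elements with a given point of contact. The other lines of $\Gamma_1$ are the sets of oriented tangents of oriented plane sections. So $\Gamma_1$ is dual to the Lie geometry of the M\"obius plane of $O$, cf.\ \cite{Sc}. For $\Gamma_2$, note that the tangents through a point $v\in\PP^3(\R)$ outside $O$ form a cone, whose members can be oriented continuously in two ways. These oriented cones are the other lines of $\Gamma_2$.

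Two members of an oriented cone give opposite orientations to the oval in their plane. Hence $\perp_i$ is collinearity in $\Gamma_i$, and two points lie on at most one line.

\begin{Lem}
$\Gamma_1$ and $\Gamma_2$ are thick generalized quadrangles.
\end{Lem}

\begin{proof}
Thickness is clear. Let $x$ have point of contact $u$, and let $L$ be a line not containing $x$. We show that $x$ is collinear with exactly one element of $L$. If $L$ is the fibre over $u'$, exactly one tangent at $u'$ is coplanar with $x$, and exactly one of its orientations works.

Let $L$ be an oriented section by a plane $\Pi$. If $u\in\Pi$, the element of $L$ at $u$ is the only one, since for any other the common plane would be $\Pi$, forcing $x\in L$. If $u\notin\Pi$, then $x$ meets $\Pi$ in an exterior point $v$. The elements of $L$ coplanar with $x$ are the two through $v$. They lie in different oriented cones with vertex $v$, and $x$ lies in one of these. So exactly one of the two is $\perp_1x$.

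Let $L$ be an oriented cone with vertex $v$. If $v$ lies in the tangent plane at $u$, the element of $L$ at $u$ is the only one, since any other could meet $x$ only in $v$, forcing $x\in L$. Otherwise the plane spanned by $x$ and $v$ cuts $O$ in an oval. The elements of $L$ coplanar with $x$ are its two tangents through $v$. They orient it oppositely, so exactly one is $\perp_2x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $E_i$ be the cone over $\Gamma_i$, with the type of the points. Two points of a quadrangle are opposite when they are distinct and not collinear, and the cross ratio of a cone vanishes. By \eqref{twist}, $(f_+,f_-)=(\mathrm{id},\theta)$ is a Moebius bijection. No isometry induces it, because $f_+\neq f_-$.

It remains to choose $O$ so that neither quadrangle is symplectic. If one of them were, any two points of $\Gamma_1$ would lie on a geometric line. As in the proof of Proposition \ref{classify}, $\Gamma_1$ would then be symplectic. In that case, for non-collinear $a_1,a_2$, a point collinear with two points of $\{a_1,a_2\}^\perp$ would be collinear with all of them.

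The hyperboloid $x^2+y^2-z^2=1$ touches the unit sphere along the equator. Take lines $a_1,a_2,a_3$ of one ruling, oriented upwards, and $b_1,b_2,b_3$ of the other, oriented downwards, with six distinct points of contact. Then $a_i\perp_1b_j$, since $a_i$ and $\theta b_j$ lie in a common oriented cone. Let $O$ be a small deformation of the sphere near the point of contact of $b_3$, such that this point lies inside $O$. The relations among the other five lines persist.

The plane spanned by $a_1$ and $b_3$ gives a line of $\Gamma_1$ through $a_1$, and this line contains a point $b\perp_1a_2$. If $\Gamma_1$ were symplectic, then $b\perp_1a_3$. So $b$ would meet $a_1,a_2,a_3$ and belong to the second ruling, whose only member in that plane is $b_3$. But $b_3$ is not tangent to $O$.
\end{proof}

\section{Appendix}

\begin{Lem}\label{oct}
In a Moufang octagon every geometric line of vertices is ordinary.
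\end{Lem}

\begin{proof}
We use the graph distance $d$, and number the vertices of an apartment cyclically by $\mathbb Z/16$. Let $U_i$ be the root group of the path from $i-4$ to $i+4$. It fixes all neighbours of $i-3,\dots,i+3$, and its non-trivial elements move each of $i+5,\dots,i+11$. For a suitable parity of the numbering, the commutator relations \cite[(16.9)]{TW} give
\[
1\neq[U_1,U_4]\subset U_2,\qquad 1\neq[U_2,U_4]\subset U_3,
\]
and $U_1$ commutes with a non-trivial subgroup of $U_4$. These statements may be reflected by $i\mapsto6-i$.

Let $L$ be a non-ordinary geometric line. We use \eqref{ultra} and its case of equality, whose proofs are valid in any building. We may assume that $L$ contains $x_1=b+4-r$ and $x_2=b+4+r$, with $b\in\{1,2\}$ and $2\leq r\leq4$. Every point of $L$ has distance $r$ from $b+4$ and $8-r$ from $b-4$. There is one such vertex on each geodesic from $b+4$ to $b-4$. All of them belong to $L$, because the vertex at distance $8-r$ from $b+4$ on one geodesic is opposite these vertices on all the others. Thus $L=\{x_1\}\cup U_bx_2$, and $L$ is the only geometric line through $x_1$ and $x_2$.

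Let $r\leq3$. Put $c=5$ if $(b,r)=(2,3)$, and $c=4$ otherwise. The group $U_c$ fixes $x_1$, $x_2$ and all neighbours of $b+4$. So it preserves $L$ and fixes it pointwise, and hence $[U_b,U_c]$ fixes $x_2$. But this commutator is a non-trivial subgroup of $U_2$ if $b=1$, of $U_3$ if $(b,r)=(2,2)$, and of $U_4$ if $(b,r)=(2,3)$. In each case it moves $x_2$.

Let $r=4$, so $x_1=b$. Choose commuting non-trivial elements $u\in U_b$ and $g\in U_{b+3}$. The vertex $v_0=g(b-2)$ is a neighbour of $b-1$ outside the apartment, so it is opposite $x_2$. The element $u=gug^{-1}$ fixes $v_0$ and all its neighbours. Take a geodesic $v_0,v_1,v_2,v_3,\dots$ to $x_2$ with $v_1\neq b-1$. Then $d(v_3,x_1)=d(v_3,x_2)=5$, so $d(v_3,ux_2)\leq5$ by \eqref{ultra}. As $d(v_1,ux_2)=7$, the unique geodesic from $v_1$ to $ux_2$ passes through $v_3$. So $u$ fixes $v_3$, and with it the path $b+4,\dots,b-1,v_0,\dots,v_3$ of length nine. It therefore fixes an apartment and all neighbours of two adjacent vertices in it. This forces $u=1$ \cite[(3.7)]{TW}, a contradiction.
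\end{proof}

\end{document}
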